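\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\mtt}{m_{t\bar t}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\begin{center}
\begin{Large}
{\bf Multi-boson models for the top asymmetry: \\[2mm]
analytic constraints from the LHC tail}
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We relate the $t\bar t$ forward-backward asymmetry to the high-mass tail in models with any number of flavour-changing $Z'$ or $W'$ bosons, with arbitrary chiral couplings and arbitrary masses above 100 GeV. Earlier constraints apply to a single boson or to the contact limit. For bosons no lighter than the top quark, we prove at the tree level that a non-negative asymmetry at any angle, at a partonic energy $\sqrt{\hat s_0}$, forces the high-energy $q\bar q\to t\bar t$ cross section to be at least $64\pi\alpha_s^2m_t^2/[81(\hat s_0-m_t^2)^2]$. This bound is optimal. If the rate below 450 GeV is also close to its Standard Model value, then either the asymmetry is negative up to 600 GeV, or the partonic cross section is enhanced by a factor above 4 at 1 TeV and above 23 at 2 TeV. For masses down to 100 GeV these factors become 2.5 and 12. The bounds do not depend on the choice of parton distributions, and they fail for an arbitrarily light boson.
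\end{abstract}

\section{Introduction}

The forward-backward (FB) asymmetry in $t\bar t$ production reported by CDF~\cite{CDF} drew attention to vector bosons that turn a light quark into a top quark~\cite{Jung,Cheung}. Higher-order corrections~\cite{Czakon} and the final Tevatron combination~\cite{Tev} have since brought the Standard Model (SM) into agreement with data (see Refs.~\cite{review,Baer} for reviews). The asymmetry now serves as a constraint on such bosons, and it is useful to know how much of this constraint depends on the assumed spectrum.

A flavour-changing $Z'$ or $W'$ interferes destructively with the gluon. It gives a positive asymmetry only when its squared amplitude is large, and this enhances the tail of the $\mtt$ distribution at the Large Hadron Collider (LHC). Aguilar-Saavedra and P\'erez-Victoria~\cite{ASPV} quantified the effect by a numerical scan over the mass and coupling of one boson, starting at 100 GeV. They found that a $Z'$ compatible with the Tevatron cross section cannot increase the asymmetry unless it more than doubles the rate above 1 TeV, and that a tail within 50\% of the SM leaves only tiny positive values for a $W'$. They listed several new particles and unparticles among the possible ways out.

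Later work added the LHC charge asymmetry~\cite{ATLAS1,ATLAS2}, associated production~\cite{Drobnak} and detector acceptance~\cite{Gresham,Drobnak}, again for one mediator. Any number of mediators can be treated with effective operators~\cite{EFT,Delaunay}, but only when all of them are heavy, and this misses the light bosons that give the smallest tails. Specific combinations of a vector with scalars have also been studied~\cite{Cui}. We are not aware of a bound that holds for an arbitrary set of vector bosons of finite mass. Since these bosons interfere with one another, such a bound does not follow from the scans. Three questions then arise:
\begin{enumerate}
\item[(a)] How strong must an arbitrary set of bosons be to give a positive asymmetry?
\item[(b)] Does the Tevatron cross section still split the parameter space into two separate regions, as it does for one $Z'$?
\item[(c)] What is the smallest tail compatible with these requirements?
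\end{enumerate}

In this paper we answer them analytically. The mechanism is the one identified in Refs.~\cite{EFT,ASPV}: a cancellation between interference and quadratic terms cannot persist at all energies. What we add is that, because all propagators have positive residues, the argument can be run on one number, the summed propagator at a fixed momentum transfer. Sections~\ref{sec:sign} and~\ref{sec:xsec} bound this number from below, and Section~\ref{sec:tail} converts it into a minimum tail. Since we compare partonic cross sections at fixed energy, as is done for the asymmetries in Ref.~\cite{Juste}, no parton distribution functions (PDFs) have to be evaluated.

\section{Multi-boson models for the top asymmetry}

We consider colour-singlet vector bosons $V_i$, with masses $M_i$ and interactions
\begin{equation}
\mathcal L=-\sum_i g_i\,\bar t\gamma^\mu P_R\,q\;V_{i\mu}+\text{h.c.}\,,
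\end{equation}
where $q=u$ for $Z'$ bosons and $q=d$ for $W'$ bosons, and not all the $g_i$ vanish. Left-handed couplings give the same results, and mixtures are discussed in Section~\ref{sec:tail}. We work at the tree level with fixed $g_s$, and assume that these are the only new contributions to $q\bar q\to t\bar t$.

We measure invariants in units of $m_t^2$, with $s=\hat s/m_t^2$ and $\tau=-\hat t/m_t^2$. For numerical values we take $m_t=100\sqrt3~\text{GeV}\simeq173.2$ GeV, so that $\mtt=450$, 600 and 1000 GeV correspond to $s=27/4$, 12 and $100/3$. With $\beta^2=1-4/s$ and $z=\beta\cos\theta$, we define
\begin{equation}
T=1+\tau=\frac s2(1-z)\,,\quad U=\frac s2(1+z)\,,\quad K=TU-s=\frac{s^2}{4}(\beta^2-z^2)\geq0\,.
\end{equation}
The new bosons enter through two form factors, which come from the $g^{\mu\nu}$ and $k^\mu k^\nu$ parts of their propagators,
\begin{equation}
F(\tau)=\sum_i\frac{\rho_i}{x_i+\tau}\,,\qquad G(\tau)=\sum_i\frac{\rho_i\,r_i}{x_i+\tau}\,.
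\end{equation}
Here $x_i=M_i^2/m_t^2$, $r_i=1/(2x_i)$ and $\rho_i=9|g_i|^2/(4g_s^2)$. The sums may be infinite, or be replaced by integrals over a positive spectral density, provided that $F(0)$ is finite.

The squared amplitude for one boson is given in Eq.~(5) of Ref.~\cite{Cheung}. The amplitude is linear in $F$ and $G$, so that formula fixes the general case:
\begin{equation}
\frac{d\hat\sigma}{d\tau}=\frac{4\pi\alpha_s^2}{9m_t^2s^2}\,w\,,\qquad
w=w_\text{SM}+\frac49\left(Q-\frac{2B}{s}\right),
\label{ec:w}
\end{equation}
with $w_\text{SM}=(U^2+T^2+2s)/s^2\leq1$ and
\begin{equation}
Q=U^2F^2+T^2G^2+2sFG\,,\qquad B=(U^2+s)F+(T^2+s)G\,.
\end{equation}
The quadratic form $Q$ is positive semidefinite because $K\geq0$. We write $R(s)=\hat\sigma/\hat\sigma_\text{SM}$, and note that $\int w_\text{SM}\,d\tau=\frac23\beta(s+2)$.

We distinguish two classes of spectra, each with three associated constants:
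\begin{itemize}
\item {\em Heavy spectra.} All $M_i\geq m_t$, so the top quark has no new two-body decays. We set $\tau_0=1$, $\xi=1$, $k=3/4$.
\item {\em Light spectra.} All $M_i\geq100$ GeV, that is, $x_i\geq1/3$. This class contains the whole mass range scanned in Ref.~\cite{ASPV}. We set $\tau_0=1/2$, $\xi=5/4$, $k=5/4$.
\end{itemize}
In both cases the relevant measure of the new interaction is $F_0\equiv F(\tau_0)$. For each boson we also use, omitting the index $i$,
\begin{align}
&n=x-1\,,\qquad D=n+\frac s2\,,\qquad \gamma=\frac{s}{2D}\,,\qquad e=\frac{2x-1}{2x+1}\,,\qquad \lambda=\gamma+e\,,\notag\\
&h=\rho(1+r)\gamma\,,\qquad \Delta=D^2(1-\gamma^2\beta^2)=sx+n^2=(x+1)^2+(s-4)x\,.
\end{align}
In this notation $x+\tau=D(1-\gamma z)$. As $s$ grows, $\gamma$ moves monotonically from $2/(x+1)$ to 1.

\section{Sign of the asymmetry at Tevatron}
\label{sec:sign}

For any function of the angle, let $\delta f=f(z)-f(-z)$ and $\bar f=[f(z)+f(-z)]/2$, with $0<z\leq\beta$. The numerator of the new-physics asymmetry in a given sample is an integral of $\delta w$. Its weight is non-negative as long as the proton supplies the quark more often than the antiquark, which is all we assume about the PDFs. Our answer to question (a) is the following.

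\begin{quote}
{\em If $\delta w\geq0$ at some angle and some energy $s\leq s_0$, then}
\begin{equation}
F_0\geq\frac{1}{\xi\,(s_0-1)}\,.
\label{ec:res1}
\end{equation}
{\em This holds for all $s_0$ for heavy spectra, and for $s_0\leq60$ ($\mtt\lesssim1.3$ TeV) for light ones.}
\end{quote}
In particular, Eq.~(\ref{ec:res1}) follows from a non-negative contribution to the FB asymmetry in any sample with $s\leq s_0$, whatever the angular cuts.

To derive it, we introduce $\phi=UF+TG$, in terms of which
\begin{equation}
Q=\phi^2-2KFG\,,\qquad B=s\phi-K(F+G)\,.
\label{ec:QB}
\end{equation}
One boson contributes $h(1+ez)/(1-\gamma z)$ to $\phi$, and $2h/[s(1-\gamma z)]$ to $F+G$. Hence, for that boson,
\begin{equation}
\delta\phi=\frac{2h\lambda z}{1-\gamma^2z^2}\,,\qquad
\bar\phi=h+\frac{h\gamma\lambda z^2}{1-\gamma^2z^2}\,,\qquad
\delta B=s\,\delta\phi\left[1-\frac{\gamma}{2\lambda}(\beta^2-z^2)\right].
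\end{equation}
In both classes $\lambda>0$ and $\gamma/\lambda\leq k$. For heavy spectra this is because $\gamma\leq1$ and $e\geq1/3$. For light spectra it is because $e\geq-1/5$, and $e$ is negative only when $\gamma>1$. Moreover, $\delta(FG)\geq0$, since $F$ and $G$ decrease with $\tau$. Summing over all the bosons, we obtain
\begin{equation}
\delta w\leq\frac89\,\delta\phi\left[\bar\phi-1+\frac k2(\beta^2-z^2)\right],
\label{ec:dw}
\end{equation}
with $\delta\phi>0$. The bracket is a convex function of $z^2$. Therefore, $\delta w$ is negative at every angle whenever
\begin{equation}
\bar\phi(\beta)<1\,,\qquad \bar\phi(0)<1-\frac k2\beta^2\,.
\label{ec:ends}
\end{equation}
The left-hand sides are linear in the $\rho_i$, so they can be bounded one boson at a time. We will show that both conditions hold if $\xi(s-1)F_0<1$, which proves Eq.~(\ref{ec:res1}).

At $z=\beta$, one boson contributes
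\begin{equation}
\bar\phi(\beta)=\frac{\rho s}{2}\,\frac{(1+r)(x+1)+s-4}{(x+1)^2+(s-4)x}
=\frac{\rho s}{2}\,\frac{s-1+n(1-r)}{sx+n^2}\,.
\label{ec:phib}
\end{equation}
For $x\geq1$, the inequality $\bar\phi(\beta)\leq\rho(s-1)/(x+1)$ is equivalent to
\begin{equation}
sn(n+2)(1-r)\leq n(s-1)(s+2n)\,,
\end{equation}
which is true for $s\geq4$. For $1/3\leq x\leq1$ we have $n(1-r)\leq n^2/(2x)\leq(s-1)n^2/(sx)$, so that
\begin{equation}
\bar\phi(\beta)\leq\frac{\rho(s-1)}{2x}\leq\frac54\,\frac{\rho(s-1)}{x+1/2}\,.
\end{equation}
Thus $\bar\phi(\beta)\leq\xi(s-1)F_0$ in both classes.

At $z=0$, one boson contributes $h$. For $x\geq1$ and $x\leq1$, respectively,
\begin{equation}
\frac{(x+1)h}{\rho}\leq\frac{s(n+3)}{s+2n}\leq\max\left(3,\frac s2\right),\qquad
\frac{(x+\frac12)h}{\rho}\leq2+\frac{1}{2x(x+1)}\leq\frac{25}{8}\,.
\end{equation}
On the other hand, $\xi(s-1)(1-k\beta^2/2)$ is at least $(5s+4)/8$ for heavy spectra and at least $15(s+4)/32$ for light ones. The former is at least $\max(3,s/2)$ for all $s\geq4$, and the latter is at least $\max(25/8,s/2)$ for $4\leq s\leq60$. Hence $\bar\phi(0)\leq\xi(s-1)F_0\,(1-k\beta^2/2)$, and the proof is complete.

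For heavy spectra the result cannot be improved. At $z=\beta$, Eq.~(\ref{ec:dw}) is an equality, and a single boson with $M=m_t$ has exactly $\bar\phi(\beta)=(s-1)F_0$.

\section{Consequences of a cross section measurement near threshold}
\label{sec:xsec}

We have made no use so far of the measured rate. Let us now require that the $q\bar q$ cross section for $\mtt<450$ GeV is reduced by at most a fraction $1/7$. The $u\bar u$ subprocess accounts for 76\% of these events at Tevatron~\cite{Kuhn}, so for $Z'$ bosons we are allowing an 11\% deficit in the observed rate. This is the same relative tolerance that Ref.~\cite{ASPV} applies to the inclusive cross section (0.8 pb out of 7.5 pb). For any choice of PDFs, the requirement implies that $R(s_1)\geq6/7$ for some $s_1\leq27/4$. The answer to question (b) is then affirmative.

\begin{quote}
{\em If $R(s_1)\geq6/7$ for some $s_1\leq27/4$, then either $\delta w<0$ at all angles and all $\mtt\leq600$ GeV, or}
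\begin{equation}
F_0>0.294\,.
\label{ec:res2}
\end{equation}
{\em This holds for both heavy and light spectra.}
\end{quote}

We write $R=1-2\cI+\cQ$, where $\cI$ is linear and $\cQ$ is quadratic in the $\rho_i$. Let $\cI_i$ and $\cQ_i$ be their values when only one boson is present, and let $h_i^0=2\rho_i(1+r_i)/(x_i+1)$ be the threshold value of $h_i$. We prove in the Appendix that, for $4\leq s\leq27/4$,
\begin{equation}
\cQ_i\leq\frac{45}{8}\,\frac{\rho_i}{x_i+\tau_0}\,\cI_i\,,\qquad
\cQ_i\leq4\,\cI_i^2\,,\qquad
h_i^0\leq\frac94\,c_i\,\cI_i\,,
\label{ec:single}
\end{equation}
with $c_i=1$ for $x_i\geq1$ and $c_i=25/24$ otherwise. Since $Q$ is positive semidefinite, the triangle inequality gives $\sqrt{\cQ}\leq\sum_i\sqrt{\cQ_i}$. This takes care of the interference between different bosons. Together with the Cauchy--Schwarz inequality, it shows that the ratio $\omega=\cQ/\cI$ obeys
\begin{equation}
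\omega\leq\frac{45}{8}F_0\,,\qquad \omega\leq4\,\cI
\label{ec:omega}
\end{equation}
for any spectrum in the class.

We evaluate these relations at $s_1$. If $\omega\geq2$, then $F_0\geq16/45$ and Eq.~(\ref{ec:res2}) holds. Otherwise,
\begin{equation}
\frac17\geq\cI\,(2-\omega)\geq\frac14\,\omega(2-\omega)\,,
\end{equation}
so $|\omega-1|\geq\sqrt{3/7}$ and there are two possibilities:
\begin{itemize}
\item {\em Strong branch}, $\omega\geq1+\sqrt{3/7}$. Here Eq.~(\ref{ec:omega}) gives $F_0\geq\frac{8}{45}(1+\sqrt{3/7})>0.294$.
\item {\em Weak branch}, $\omega\leq1-\sqrt{3/7}$. Here $\cI(s_1)\leq1/[7(1+\sqrt{3/7})]<7/81$.
\end{itemize}
It remains to check Eqs.~(\ref{ec:ends}) on the weak branch, for $s\leq12$. In this range $h_i\leq3h_i^0$ if $x_i\geq1$, and $h_i\leq h_i^0$ otherwise. Hence
\begin{equation}
\bar\phi(0)\leq\frac{27}{4}\,\cI(s_1)<\frac{7}{12}\leq1-\frac k2\beta^2\,.
\end{equation}
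The first form of Eq.~(\ref{ec:phib}) shows that each boson contributes at most $\rho_is/(2x_i)$ to $\bar\phi(\beta)$. Since $\rho_i/x_i=h_i^0(x_i+1)/(2x_i+1)\leq\frac45h_i^0$, we also have
\begin{equation}
\bar\phi(\beta)\leq\frac{24}{5}\sum_ih_i^0\leq\frac{45}{4}\,\cI(s_1)<\frac{35}{36}\,.
\end{equation}
Both conditions are met, so the asymmetry is negative, as claimed.

\section{Predictions for the LHC tail}
\label{sec:tail}

We finally turn to question (c).

\begin{quote}
{\em For $\mtt\geq1$ TeV, and for both classes of spectra,}
\begin{equation}
R(s)\geq R_\text{min}(s)\equiv\frac59+\frac{7\tau_0}{3s}\Big[(s-1-2.72\,\tau_0)F_0-1.55\Big]_+^2\,,
\label{ec:res3}
\end{equation}
{\em where $[a]_+=\max(a,0)$. At high energy,}
\begin{equation}
\liminf_{s\to\infty}\hat\sigma\geq\frac{64\pi\alpha_s^2}{81m_t^2}\,\tau_0F_0^2\,.
\label{ec:res4}
\end{equation}
\end{quote}

To see this, set $a=F-1/s$ and $b=G-1/s$. Completing squares in Eq.~(\ref{ec:w}),
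\begin{equation}
w=\frac59w_\text{SM}+\frac49\left[\left(Ua+\frac{sb}{U}\right)^2+\left(T^2-\frac{s^2}{U^2}\right)b^2\right].
\end{equation}
The last term is non-negative. Using $G\geq0$ and $U/s+1/U=1-K/(sU)\leq1$, we find
\begin{equation}
w\geq\frac59w_\text{SM}+\frac49\,[UF-1]_+^2\,.
\label{ec:point}
\end{equation}
We now change variables to $v=\tau_0/(\tau+\tau_0)$, so that $|d\tau|=\tau_0\,dv/v^2$ and
\begin{equation}
\frac Fv=\sum_i\frac{\rho_i}{x_iv+\tau_0(1-v)}\,.
\end{equation}
We keep only the interval $1/16\leq v\leq15/16$, which is physical for $s\geq100/3$, and denote averages over it by $\langle\cdot\rangle$. Since $\beta(s+2)\leq s$, the Cauchy--Schwarz inequality gives
\begin{equation}
R\geq\frac59+\frac{7\tau_0}{12s}\left[\left\langle\frac{UF}{v}\right\rangle-\left\langle\frac1v\right\rangle\right]_+^2\,.
\label{ec:CS}
\end{equation}
For each boson, the denominators of $F/v$ at $v$ and at $1-v$ add up to $x_i+\tau_0$. Pairing these two points and applying the inequality of arithmetic and geometric means, we get
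\begin{equation}
\left\langle\frac{UF}{v}\right\rangle\geq2F_0\left\langle\sqrt{U(v)\,U(1-v)}\right\rangle\,.
\label{ec:pair}
\end{equation}
Here $U=S-\tau_0/v$ with $S=s-1+\tau_0$. Therefore $U(v)U(1-v)\geq S^2(1-\eta)$, where $\eta=\tau_0/[Sv(1-v)]\leq5/9$. In this range $\sqrt{1-\eta}\geq1-3\eta/5$. Finally,
\begin{equation}
\frac12\left\langle\frac{1}{v(1-v)}\right\rangle=\left\langle\frac1v\right\rangle=\frac87\ln15<3.1\,.
\end{equation}
The bracket in Eq.~(\ref{ec:CS}) is then at least $2F_0(S-3.72\,\tau_0)-3.1$, which proves Eq.~(\ref{ec:res3}). For $s\to\infty$, Eq.~(\ref{ec:point}) and Fatou's lemma bound $\hat\sigma$ from below by $16\pi\alpha_s^2/(81m_t^2)$ times $\int_0^\infty F^2d\tau$. The same pairing on $0<v<1$ gives $\int_0^\infty F^2d\tau\geq4\tau_0F_0^2$, and Eq.~(\ref{ec:res4}) follows.

Combining Eqs.~(\ref{ec:res1}) and~(\ref{ec:res4}), we arrive at our main result. For any heavy spectrum, a non-negative asymmetry at some angle at the energy $\sqrt{\hat s_0}$ implies
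\begin{equation}
\liminf_{\hat s\to\infty}\hat\sigma(q\bar q\to t\bar t)\geq\frac{64\pi\alpha_s^2}{81}\,\frac{m_t^2}{(\hat s_0-m_t^2)^2}\,.
\label{ec:main}
\end{equation}
Equality is attained by one boson with $M=m_t$ and $\rho=2/(s_0-1)$, whose differential asymmetry vanishes in the forward direction at $s_0$. In this limit, no combination of heavier bosons does better than a single boson at the lowest allowed mass. For light spectra and $s_0\leq60$, the same bound holds with an extra factor $8/25$.

We collect the bounds at finite energies in Table~\ref{tab:R}. They are not far from the best possible ones. A single boson with $M=m_t$ has $R(27/4)=1-1.689\rho+2.194\rho^2$. For $\rho=0.68$ it lies on the strong branch, with $F_0=0.34$, and it gives $R=7.0$ at 1 TeV. These values are to be compared with our lower bounds of 0.294 and 4.1 for all heavy spectra.

\begin{table}[htb]
\begin{center}
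\begin{tabular}{llccccc}
Requirement & Spectra & $F_0\geq$ & 1 TeV & 1.5 TeV & 2 TeV & 3 TeV \\
\hline
Asymmetry only & heavy & $4/23$ & 1.4 & 4.2 & 8.2 & 19.9 \\
 & light & $16/115$ & 0.8 & 1.6 & 2.9 & 6.7 \\[1mm]
Asymmetry and rate & heavy & 0.294 & 4.1 & 12.2 & 23.9 & 57.4 \\
 & light & 0.294 & 2.5 & 6.6 & 12.5 & 29.2
\end{tabular}
\caption{Lower bounds on $\hat\sigma/\hat\sigma_\text{SM}$ from Eq.~(\ref{ec:res3}), rounded down. The first two rows assume a non-negative asymmetry in some sample below 450 GeV. The last two assume it in some sample below 600 GeV, together with the rate requirement of Section~\ref{sec:xsec}.}
\label{tab:R}
\end{center}
\end{table}

Since $R_\text{min}$ does not decrease with $s$, the hadronic cross section above a cut $s_c\geq100/3$ satisfies
\begin{equation}
\frac{\sigma}{\sigma_\text{SM}}\geq1+f_q\left[R_\text{min}(s_c)-1\right],
\label{ec:had}
\end{equation}
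where $f_q$ is the SM fraction of $q\bar q$ events in that sample. We have not computed $f_q$, which is the only PDF input needed. On the strong branch, the 50\% tolerance considered in Ref.~\cite{ASPV} is exceeded by every heavy spectrum if $f_q\geq0.16$ for a cut at 1 TeV. For a cut at 2 TeV it is enough that $f_q\geq0.022$, or $f_q\geq0.044$ for light spectra. The first two rows of Table~\ref{tab:R} are the relevant ones for $W'$ bosons, which have little effect on the Tevatron rate. They show that even an arbitrarily small positive asymmetry below 450 GeV comes with a finite minimum enhancement of the far tail.

Several variations of the setup deserve comment.
\begin{itemize}
\item {\em Running coupling and associated production.} A smaller $g_s$ at high energy increases $F_0$, so Eq.~(\ref{ec:res3}) still applies. Associated production of $tV_i$ can hide the charge asymmetry~\cite{Drobnak}, but it only adds events to the tail.
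\item {\em Acceptance.} The excess is not confined to the beam direction. At $\mtt=1$ TeV and $\tau=1$, where $p_T\simeq160$ GeV, Eq.~(\ref{ec:point}) gives $w/w_\text{SM}>30$ for heavy spectra on the strong branch. For light spectra $F(1)\geq\frac58F_0$, and the ratio is above 10.
\item {\em Mixtures.} Bosons that couple to different flavours or chiralities of the light quark do not interfere. If the total asymmetry is non-negative, Eq.~(\ref{ec:res1}) holds in at least one of these channels. Eq.~(\ref{ec:res2}) also survives in one of the two chiralities of a given flavour. Indeed, if one of them depletes the rate by more than $1/7$, the other must increase it, which requires $\omega>2$. By Eq.~(\ref{ec:point}), the second chirality lowers the bound on $R$ by at most $4/9$.
\end{itemize}

A lower limit on the masses, on the other hand, is indispensable. For one boson with $\rho=2x$ and $x\to0$, we have $F\to0$ and $G\to1/\tau$. Then
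\begin{equation}
w-w_\text{SM}\to\frac49\left[1+\frac{1}{\tau^2}-\frac2s\left(\tau+2+\frac1\tau\right)\right].
\end{equation}
This is strictly decreasing for $\tau<s$, so the asymmetry is positive at all angles and energies. Over the physical range, the mean value of $1/\tau^2$ is 1, and hence the mean value $\mu$ of $1/\tau$ is at most 1. Integrating,
\begin{equation}
R=1+\frac23\,\frac{s-2-2\mu}{s+2}\,,
\end{equation}
which lies between 1 and $5/3$ at every energy. The longitudinal mode acts here as a light scalar, which is known to give a small tail~\cite{ASPV,Blum}. Such a boson has to be constrained by top quark decays instead.

\section{Conclusions}

We have shown that the link between a positive top asymmetry and an enhanced $t\bar t$ tail, found numerically for one $Z'$ or $W'$ in Ref.~\cite{ASPV}, holds for any number of these bosons. This includes towers and continua with a mass gap. For masses above $m_t$ we have determined the optimal high-energy bound, Eq.~(\ref{ec:main}), and a single boson saturates it. We have also shown that the cross section near threshold separates all spectra above 100 GeV into two branches. On one of them the asymmetry is negative up to 600 GeV, and on the other the partonic tail is several times larger than in the SM.

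Our hypotheses refer to bounded ranges of $\mtt$, which is the price of avoiding PDFs. For one boson and inclusive observables, a numerical scan remains more precise. We have not covered bosons with simultaneous left- and right-handed couplings, $s$-channel exchange, scalars, coloured mediators or higher-order corrections, and we have not fitted LHC data. Within these limits, Eqs.~(\ref{ec:res3}) and~(\ref{ec:had}) turn any measurement of the tail into an upper limit on $F_0$ that is valid for all the spectra at once.

\appendix
\section{Inequalities for one boson}

Here we prove Eqs.~(\ref{ec:single}). Let $y=\beta^2\leq11/27$, $\epsilon^2=\gamma^2y$, $E=e(2\gamma+e)$ and
\begin{equation}
\Psi=\sum_{j\geq0}\frac{\epsilon^{2j}}{2j+3}\,,\qquad
\nu=(1-\epsilon^2)\Psi=\frac13-\sum_{j\geq1}\frac{2\epsilon^{2j}}{(2j+1)(2j+3)}\,.
\end{equation}
The function $\nu$ is concave and decreasing in $\epsilon^2$. From Eq.~(\ref{ec:QB}),
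\begin{equation}
\frac{Q}{h^2}=\frac{(1+ez)^2-\frac12(1-e^2)(y-z^2)}{(1-\gamma z)^2}\,,\qquad
\frac{B}{sh}=\frac{1+ez-\frac12(y-z^2)}{1-\gamma z}\,.
\end{equation}
We expand in $z$ and average over $[-\beta,\beta]$. The average of $w_\text{SM}$ is $1-y/3$, and we obtain
\begin{equation}
\cQ=\frac{4h^2N}{9(1-y/3)(1-\epsilon^2)}\,,\qquad \cI=\frac{4hJ}{9(1-y/3)}\,,
\end{equation}
where
\begin{equation}
N=1+y\,[E-(1+E)\nu]\,,\qquad J=1-\frac y2+y\left(\gamma\lambda\Psi+\frac\nu2\right).
\end{equation}
Consequently,
\begin{equation}
\frac{\cQ}{\cI}=\rho(1+r)\,\frac{sD}{2\Delta}\,\frac NJ\,,\qquad
\frac{\cQ}{\cI^2}=\frac94\,\frac{(1-y/3)N}{(1-\epsilon^2)J^2}\,.
\label{ec:ratios}
\end{equation}

\subsection*{Masses above $m_t$}

For $x\geq1$ we have $0<\gamma\leq1$, $1/3\leq e<1$ and $\epsilon^2\leq11/27$. At the largest value of $\epsilon^2$, $\nu=0.2666\ldots>43/162$. By concavity, $\nu\geq(1-\epsilon^2/2)/3$ in the whole range. With $\Psi\geq1/3$, $1+E\leq(1+e)^2$ and $\epsilon^2\leq11\gamma^2/27$, it follows that
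\begin{align}
N&\leq1+\frac y3\left[2e^2+4\gamma e-1+\frac{11}{54}(1+e)^2\gamma^2\right],\notag\\
J&\geq1+\frac y3\left[\frac{97}{108}\gamma^2+\gamma e-1\right].
\label{ec:NJ}
\end{align}
We claim that $N\leq\frac56(1+e)J$. At fixed $\gamma$ and $e$ both bounds are linear in $y$, and the claim is clear at $y=0$. At $y=11/27$ it reduces to
\begin{equation}
\frac56(1+e)\left(\frac{70}{11}+\frac{97}{108}\gamma^2+\gamma e\right)-\frac{70}{11}-2e^2-4\gamma e-\frac{11}{54}(1+e)^2\gamma^2\geq0\,.
\end{equation}
The left-hand side is concave in $e$. At $e=1/3$ it exceeds $0.48-0.97\gamma+0.63\gamma^2$, and at $e=1$ it exceeds $2.24-2.34\gamma+0.68\gamma^2$. Neither quadratic has a real root, which proves the claim. Since $(1+r)(1+e)=2$ and $D/\Delta\leq1/(x+1)$, we get
\begin{equation}
\frac{\cQ}{\cI}\leq\frac56\,\frac{s\rho}{x+1}\leq\frac{45}{8}\,\frac{\rho}{x+1}\,.
\end{equation}
This is the first of Eqs.~(\ref{ec:single}), for either value of $\tau_0$.

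Eq.~(\ref{ec:NJ}) also gives $J\geq(1-y/3)(1+\epsilon^2/4)$. Together with $h\geq h^0$, this proves the third inequality. For the second one we use the claim again, along with $(1-\epsilon^2)(1+\epsilon^2/4)\geq1-0.35\gamma^2$. By Eq.~(\ref{ec:ratios}), it is then enough to show that
\begin{equation}
1+e\leq\frac{32}{15}\,(1-0.35\gamma^2)\,.
\label{ec:last}
\end{equation}
We have $\gamma\leq27/(8x+19)$, which implies $\gamma+e\leq11/8$ because $48x^2-166x+145>0$. For $\gamma\leq3/8$, Eq.~(\ref{ec:last}) follows from $e\leq1$. For $3/8\leq\gamma\leq1$, we replace $1+e$ by $19/8-\gamma$. The inequality then holds at both endpoints, and hence in between by concavity.

\subsection*{Masses between 100 GeV and $m_t$}

For $1/3\leq x\leq1$ we have $1\leq27/(8x+19)\leq\gamma\leq2/(x+1)$. The lower bound gives $\lambda\geq1$, because $38x\geq11$, and $2\gamma+e\geq9/4$, because $80x^2-138x+31\leq0$. Thus $\gamma\lambda\geq\gamma+\lambda-1\geq5/4$, and
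\begin{equation}
J=1+\frac y3(\gamma\lambda-1)+y\sum_{j\geq1}\frac{\epsilon^{2j}}{2j+3}\left(\gamma\lambda-\frac{1}{2j+1}\right)\geq1+\frac{y}{12}\,.
\end{equation}
Since $h^0/h=1+y(1-x)/(1+x)\leq1+y/2$ and $(1+y/2)(1-y/3)\leq25/24$, the third of Eqs.~(\ref{ec:single}) follows.

Next, $\epsilon^2=s(s-4)/(4D^2)$ is largest at $x=1/3$, $s=27/4$, where it is below 0.64. At $\epsilon^2=0.64$ we have $\nu=0.209\ldots$, so $\nu>1/5$ throughout. Also, $1+E>0$ and $E\leq\hat E$, where $\hat E=2e$ for $x\leq1/2$ and $\hat E=3e$ for $x\geq1/2$. Therefore
\begin{equation}
N\leq1+\kappa y\,,\qquad \kappa=\frac{4\hat E-1}{5}\geq-\frac{13}{25}\,,
\end{equation}
with $\kappa$ independent of $s$. Using $J\geq1$ in the first ratio of Eq.~(\ref{ec:ratios}) and $J^2\geq1+y/7$ in the second,
\begin{align}
\frac{\cQ}{\cI}&\leq\frac{\rho(1+r)}{2}\,\frac D\Delta\,[s+\kappa(s-4)]\,,\notag\\
\frac{\cQ}{\cI^2}&\leq\frac94\,\frac{2D}{\gamma\Delta}\left[\frac{(1-y/3)(1+\kappa y)}{(1-y)(1+y/7)}\right].
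\end{align}
For $x\leq1$, neither $D/\Delta$ nor $1/\gamma$ decreases with $s$. The last bracket increases with $y$, since its logarithmic derivative is at least $(1-\frac13-\frac{13}{25}-\frac17)/(1-y)>0$. Both bounds are thus largest at $s=27/4$, where they read
\begin{equation}
\frac{\cQ}{\cI}\leq\rho\,\frac{(8x+19)\,C}{40\,x\,W}\,,\qquad
\frac{\cQ}{\cI^2}\leq\frac94\cdot\frac{49}{60}\,\frac{(8x+19)^2\,C}{540\,(2x+1)\,W}\,.
\end{equation}
Here $W=4x^2+19x+4$, while $C=106x+9$ for $x\leq1/2$ and $C=128x-2$ for $x\geq1/2$. Because $\frac94\cdot\frac{49}{60}\cdot\frac{13}{6}<4$, the first two of Eqs.~(\ref{ec:single}), with $\tau_0=1/2$, follow if the polynomials
\begin{equation}
p_1=450\,xW-(2x+1)(8x+19)\,C\,,\qquad p_2=1170\,(2x+1)W-(8x+19)^2C
\end{equation}
are positive. For $1/3\leq x\leq1/2$,
\begin{align}
p_1&=104x^3+3530x^2-628x-171\,,\notag\\
p_2&=2576x^3+16340x^2-9412x+1431\,,
\end{align}
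and for $1/2\leq x\leq1$,
\begin{align}
p_1&=-248x^3+2694x^2-540x+38\,,\notag\\
p_2&=1168x^3+10356x^2-14010x+5402\,.
\end{align}
In the first range, $p_1$ is positive at $x=1/3$ and increasing. In the second, $p_1\geq x(2446x-540)>0$. In both ranges the cubic term of $p_2$ is positive and the remaining quadratic has a negative discriminant. This completes the proof.

\end{document}
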